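\documentclass[aps,prb,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm,csquotes}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}
\title{Resolving the Origins of Inhomogeneous Broadening in Nitrogen-Vacancy Centers with Self-Calibrating Four-Tone Spectroscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin resonances of nitrogen-vacancy ensembles are broadened by local magnetic fields and by local electric (strain) fields. Existing methods tell which of the two dominates, or measure each separately. In this theoretical work we derive a four-tone saturation spectroscopy that returns their complete joint distribution. Its Doppler-free part is exactly the instrument function of its broadened part, at any microwave and laser power. Homogeneous widths, pumping rates and Rabi frequencies need not be known, provided they are statistically independent of the static shifts. Without this proviso, a weighted covariance matrix is still obtained exactly. We show that three tones are the minimum for such an inversion. The joint distribution reveals whether the same defects produce both kinds of field, in which case the customary sum rule for dephasing rates is replaced by sharp bounds.
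\end{abstract}

\maketitle

\section{Introduction}

The negatively charged nitrogen-vacancy (NV) center in diamond has a spin-1 ground state that can be polarized and read out with light and driven with microwaves (MW) \cite{Doherty}. Ensembles of NVs make sensitive probes, and their performance is limited by the spread of transition frequencies from one center to the next \cite{Barry}. To reduce this spread one needs to know what causes it.

Kehayias \emph{et al.} \cite{Kehayias} approached the question with two-tone hole burning, and Rosenzweig, Schlussel and Folman \cite{Rosenzweig} refined the test into a \enquote{Doppler-free} scan that resists thermal drift. Both found that magnetic fields dominate. The scan yields one number, $\alpha=-1.07\pm0.43$, where $-1$ means magnetic and $+1$ electric, and it requires an assumed lineshape and a separately measured hole width. Pulsed methods go further. Double-quantum (DQ) Ramsey spectroscopy isolates the magnetic part \cite{Bauch}, and the strain-CPMG sequence isolates the electric part \cite{Marshall}. Zhang \emph{et al.} \cite{Zhang} combined the two and found that the rates add up only approximately to the single-quantum (SQ) rate. None of these measurements determines how the two shifts are distributed jointly.

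In this work we improve on Ref.~\onlinecite{Rosenzweig}, and on the information provided by Refs.~\onlinecite{Bauch,Marshall,Zhang}, by showing how to obtain that joint distribution. We first explain what it says about the defects and why the pulsed decays leave it undetermined (Sec.~\ref{sec:H}). After defining the model (Sec.~\ref{sec:setup}), we show that two-tone hole burning is insufficient as well (Sec.~\ref{sec:sat}). We then introduce a four-tone scheme in which the unknown response of the centers cancels exactly (Sec.~\ref{sec:df}). The main result is Eq.~\eqref{eq:main}. We report no experiment or simulation.

Several ingredients are borrowed. Multidimensional spectroscopy correlates different transitions \cite{Aue,Titze}, compares rephasing with nonrephasing signals \cite{Roberts}, and separates homogeneous from arbitrary inhomogeneous broadening \cite{Slice,Lineshape}. With ideal pulses, or with weak fields and a model of the homogeneous response, it too could sample a joint distribution. We also use phase cycling \cite{Bodenhausen}, and the statistical idea that the difference of two repeated measurements reveals a symmetric error distribution \cite{Delaigle}. Our contribution is an inversion for two transitions that holds to all orders in the drive, under continuous optical pumping, with an uncalibrated response.

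\section{NV Hamiltonian}
\label{sec:H}

We take an axial bias field $B$ that is large enough for transverse terms to be dropped. In angular frequency units \cite{Kehayias},
\begin{equation}
\mathcal H=(D_\mathrm{gs}+\epsilon)S_z^2+(\gamma B+b)S_z ,
\end{equation}
where $D_\mathrm{gs}$ is the zero-field splitting, $\epsilon$ is the local electric (strain) shift and $b$ is the local magnetic shift. The transitions from $m_s=0$ to $m_s=\pm1$ are displaced by $\omega_\pm=\epsilon\pm b$. We seek the distribution $P(\epsilon,b)$ or, equivalently,
\begin{equation}
\chi(u,v)=\langle e^{i(u\epsilon+vb)}\rangle ,
\end{equation}
where the brackets denote the ensemble average. The hyperfine shift $A_\parallel m_I$ is counted as part of $b$, so the hyperfine lines need not be resolved. An unpolarized $^{14}$N nucleus multiplies $\chi$ by the known factor $(1+2\cos A_\parallel v)/3$, which we omit in this section.

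Apart from homogeneous decay, ideal SQ, DQ and strain-CPMG experiments measure $\chi(t,\pm t)$, $\chi(0,2t)$ and $\chi(t,0)$, respectively. These are four lines in the $(u,v)$ plane. They fix $P$ if $\epsilon$ and $b$ are independent. However, a defect such as substitutional nitrogen both carries a spin and deforms the lattice.

Let us examine the consequences within the statistical theory of line broadening \cite{Stoneham}, which has been applied to correlated optical transitions in Ref.~\onlinecite{Sevian}. Suppose that the sources are placed independently (Poisson statistics), and let $d\nu$ be the mean number of sources that contribute shifts $(\epsilon_1,b_1)$. Then
\begin{equation}
\psi(u,v)\equiv-\ln|\chi|=\int[1-\cos(u\epsilon_1+vb_1)]\,d\nu ,
\end{equation}
and the addition formula for the cosine gives
\begin{multline}
\psi(t,0)+\psi(0,t)-\tfrac12[\psi(t,t)+\psi(t,-t)]\\
=\int(1-\cos t\epsilon_1)(1-\cos tb_1)\,d\nu\ \geq0 .
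\end{multline}
Thus the customary sum rule \cite{Barry,Zhang} holds at all times if and only if no source contributes to both shifts. Shared sources always make the mean SQ decay slower than the rule predicts.

The dipolar field and the elastic strain of a point defect both fall as $r^{-3}$, so we now set $(\epsilon_1,b_1)=(g_E,g_B)/r^3$. For a defect density $\rho$, the integral $\int_0^\infty[1-\cos(a/r^3)]r^2dr=\pi|a|/6$ yields
\begin{align}
\psi(u,v)&=\frac{2\pi^2\rho}{3}\,\overline{|ug_E+vg_B|}\nonumber\\
&=\int_{[0,\pi)}|u\cos\theta+v\sin\theta|\,d\mu(\theta).
\label{eq:norm}
\end{align}
The bar averages over directions, species and internal states, and $\theta$ is the angle of the vector $(g_E,g_B)$ modulo $\pi$. The measure $\mu$ sorts the broadening by type of source. Purely electric sources sit at $\theta=0$, purely magnetic ones at $\theta=\pi/2$, and shared ones elsewhere.

The joint distribution determines $\mu$ through a standard inversion for stable distributions and their associated convex sets \cite{Molchanov}. Put $\Phi(\beta)=\psi(-\sin\beta,\cos\beta)=\int|\sin(\theta-\beta)|\,d\mu$. Since $(\partial_\beta^2+1)|\sin\beta|=2\delta(\beta)$ modulo $\pi$, we have, in the sense of distributions,
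\begin{equation}
\mu=\tfrac12(\Phi''+\Phi).
\label{eq:mu}
\end{equation}

Next, define the rates $\Gamma_E=\psi(1,0)$, $\Gamma_B=\psi(0,1)$ and $\Gamma_\mathrm{SQ}=[\psi(1,1)+\psi(1,-1)]/2$. Inserting $|g_E+g_B|+|g_E-g_B|=2\max(|g_E|,|g_B|)$ in Eq.~\eqref{eq:norm}, we find
\begin{equation}
\max(\Gamma_E,\Gamma_B)\leq\Gamma_\mathrm{SQ}\leq\Gamma_E+\Gamma_B .
\label{eq:bounds}
\end{equation}
Both bounds are sharp. Separate electric and magnetic species attain the upper one. The lower one is attained by a spin-1/2 center of dilatation in an isotropic medium. For such a defect $g_E$ and $g_B$ have the same dipolar angular factor, so the weaker field adds nothing to $\Gamma_\mathrm{SQ}$.

The example sample of Ref.~\onlinecite{Zhang} has $\Gamma_B=108$, $\Gamma_E=50$ and $\Gamma_\mathrm{SQ}=137$~kHz, inside this interval and below the sum. This shows compatibility only. Homogeneous and nonexponential decay also affect those numbers, and several other samples in that study lie outside the interval.

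Even perfect pulsed data on the four lines would not determine $\mu$. In units of a common rate, consider two samples with
\begin{align}
\psi_\mathrm{I}&=\tfrac12|u+2v|+\tfrac12|u-2v| ,\nonumber\\
\psi_\mathrm{II}&=|v|+\tfrac12|u+v|+\tfrac12|u-v| .
\label{eq:pair}
\end{align}
Their SQ, DQ and strain-CPMG envelopes coincide at all times. In sample I all the magnetic broadening comes from defects that strain the lattice, while in sample II half of it comes from spins that do not. The difference appears only off the four lines: $\psi_\mathrm{I}(2,1)=2$, whereas $\psi_\mathrm{II}(2,1)=3$.

The sections below make no use of the point-defect model and apply to any $P$.

\section{Setup}
\label{sec:setup}

We consider the apparatus of Ref.~\onlinecite{Rosenzweig}, with a MW source that hops among four tones. Tones 1 and 2 drive the transition to $m_s=+1$, and tones 3 and 4 drive the transition to $m_s=-1$. Tone $j$ is detuned by $x_j$ from the nominal resonance, so its detuning from a given center is
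\begin{equation}
\xi_{1,2}=x_{1,2}-\omega_+ ,\qquad \xi_{3,4}=x_{3,4}-\omega_- .
\label{eq:xi}
\end{equation}
The tones are applied one at a time, in windows of length $\tau$ separated by arbitrary gaps. In each window the Rabi frequency is a real envelope $\Omega(t)$ times a sign $\sigma=\pm1$, drawn independently with equal probabilities. A record consists of $M\geq1$ cycles through the four tones and starts from a state prepared by light alone. The signal $F$ is the mean fluorescence collected in a record. The laser may be continuous or pulsed.

We make two assumptions throughout.

(A1) Each center obeys the usual Bloch equations with an incoherent optical cycle \cite{Jensen}. Let $\bm n$ list the populations of all levels, including any excited, singlet or other charge states. Let $c$ be the coherence of the driven transition $0\leftrightarrow m$. In the rotating-wave approximation,
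\begin{align}
\dot{\bm n}&=\mathsf W\bm n+\sigma\Omega\,\mathrm{Im}(c)\,(\bm e_0-\bm e_m),\label{eq:n}\\
\dot c&=[i(\xi-\eta)-\Gamma_h]\,c-\tfrac i2\sigma\Omega\,(n_0-n_m).\label{eq:c}
\end{align}
Here $\bm e_0$ and $\bm e_m$ are unit vectors, and $\mathsf W(t)$ and $\Gamma_h(t)$ are the rate matrix and damping rate of any physical master equation of this form.

(A2) The shifts $\epsilon$ and $b$ are constant during a record. For a given center, the remaining frequency noise $\eta(t)$ is independent from window to window, and $\eta$ and $-\eta$ are equally likely.

The rates, the noise, the envelopes and their total variation are taken to be bounded over the ensemble, but they need not be small. We denote by $\lambda$ all the properties of a center other than $(\epsilon,b)$: its envelopes, rates, noise statistics, initial state and detection efficiency. These are unknown and may differ from center to center. The envelopes may also differ from tone to tone. Where stated, we add a third assumption.

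(A3) Over the ensemble, $\lambda$ is statistically independent of $(\epsilon,b)$.

Let us establish three properties of a single window. First, only populations pass from one window to the next. In the variables $(\bm n,\sigma c)$, Eqs.~\eqref{eq:n} and \eqref{eq:c} do not contain $\sigma$. By linearity, the part of $\bm n(t)$ that comes from $c(0)$ is proportional to $\sigma$, and it averages to zero because $\sigma$ is independent of the past. The noise is also independent of the past, so the mean populations obey
\begin{equation}
\bm n(t)=\mathsf T(\xi;t)\,\bm n(0).
\label{eq:T}
\end{equation}
Here $\mathsf T$ is the noise-averaged solution with $c(0)=0$, and it is a stochastic matrix. Raman coherence between $m_s=\pm1$ and coherent population oscillations \cite{Mrozek}, which arise for simultaneous tones, thus drop out exactly.

Second, $\mathsf T$ is even. The substitution $(\xi,\eta,c)\to(-\xi,-\eta,-c^*)$ leaves Eqs.~\eqref{eq:n} and \eqref{eq:c} unchanged. After averaging over $\eta$,
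\begin{equation}
\mathsf T(-\xi;t)=\mathsf T(\xi;t).
\label{eq:even}
\end{equation}

Third, $\mathsf T$ approaches its undriven value $\mathsf T^0$ as $\xi^{-2}$. Set $\sigma=1$, $c(0)=0$ and $\Lambda=\Gamma_h+i\eta$. Then
\begin{equation}
c(t)=-\frac i2\int_0^te^{i\xi(t-s)}e^{-\int_s^t\Lambda}\,\Omega\,(n_0-n_m)\,ds .
\label{eq:csol}
\end{equation}
Since $|c|\leq1/2$, Eq.~\eqref{eq:n} bounds $\dot{\bm n}$ independently of $\xi$. One integration by parts therefore gives $c=O(1/\xi)$. The real part of Eq.~\eqref{eq:c} reads $\mathrm{Im}\,c=-\mathrm{Re}(\dot c+\Lambda c)/\xi$. If $\mathsf U$ is the propagator of $\mathsf W$, the drive changes the populations by $\int_0^t\mathsf U(t,s)(\bm e_0-\bm e_m)\,\Omega\,\mathrm{Im}\,c\,ds$. Inserting $\mathrm{Im}\,c$ and integrating the $\dot c$ term by parts, we obtain
\begin{equation}
\|\mathsf T(\xi;t)-\mathsf T^0(t)\|_1\leq\frac{\mathrm{const}}{1+\xi^2\tau^2},
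\label{eq:decay}
\end{equation}
uniformly in $\lambda$ and in $t\leq\tau$.

\section{Saturation spectroscopy}
\label{sec:sat}

Let us first ask what can be learned with at most two tones switched on. Take $M=1$, noise that is constant within each window, and the same envelopes and rates for all centers. In window $j$ a center is shifted by $z_j=\omega_\pm+\eta_j$, and a two-tone spectrum depends on the sample only through the distribution of the pair $(z_i,z_j)$.

As an illustration, idealize $\epsilon$, $b$ and $\eta_j$ as independent Gaussians of variances $\sigma_E^2$, $\sigma_B^2$ and $\sigma_\eta^2$. With the pump on one transition and the probe on the other, $z_1$ and $z_3$ are Gaussian, with correlation coefficient
\begin{equation}
\alpha=\frac{\sigma_E^2-\sigma_B^2}{\sigma_E^2+\sigma_B^2+\sigma_\eta^2}.
\end{equation}
If the response of a single center is narrow, the hole is the conditional distribution of $z_3$ given $z_1$. It follows the pump with slope $\alpha$, and its width is $\sqrt{1-\alpha^2}$ times that of the full line.

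The widths reported in Ref.~\onlinecite{Rosenzweig}, $0.9$ and $1.1$~MHz, would then give $|\alpha|\approx0.57$. The hole-migration slope shown there is $-0.59\pm0.21$. That experiment used simultaneous tones and Lorentzian fits, so the comparison is only suggestive. Still, the example shows that a slope short of $-1$ need not indicate either strain or drift. Moreover, adding a constant to both $\sigma_E^2$ and $\sigma_B^2$, and subtracting twice that constant from $\sigma_\eta^2$, leaves this spectrum unchanged. For $\alpha<0$, the magnetic share of the static variance can lie anywhere between $(1+|\alpha|)/2$ and $1$.

One might hope to remove the ambiguity by also burning and probing on the same transition. In general this fails. Let
\begin{equation}
\omega_\pm=a_\pm y_\pm,\quad \eta_{1,2}=a'_+y_{1,2},\quad \eta_{3,4}=a'_-y_{3,4},
\end{equation}
where the six $y$'s are independent and uniform on one symmetric interval. Each of $a_\pm$ and $a'_\pm$ is a fixed property of a center, equal to 0 or 1 with probability $1/2$. The pairs $a$ and $a'$ are independent of each other and of the $y$'s. In one sample $a_+=a_-$ and $a'_+\neq a'_-$. In a second sample $a_+\neq a_-$ and $a'_+=a'_-$. Both satisfy (A1)--(A3).

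Two tones on the same transition involve only $(a_+,a'_+)$ or $(a_-,a'_-)$, which are independent fair bits in either sample. Two tones on different transitions involve a pair such as $(a_+y_++a'_+y_1,\ a_-y_-+a'_-y_3)$, whose distribution is symmetric under $a\leftrightarrow a'$. All one- and two-tone spectra of the two samples are therefore identical, at every power. Yet $b=0$ with probability $1/2$ in the first sample and with probability zero in the second. Hence no inversion of one- and two-tone spectra can be valid throughout our model, even for the magnetic distribution alone.

\section{\enquote{Doppler-Free} Spectroscopy}
\label{sec:df}

With two tones on each transition, every center is interrogated twice at each of its resonances. The sum $x_1+x_2$ of the detunings at which it responds carries its static shift, and the difference $x_1-x_2$ does not. By Eq.~\eqref{eq:even}, the sum and the difference are blurred in the same way. The difference is thus a Doppler-free signal that calibrates the sum. We now make this precise.

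Let $F_S$ be the signal when only the tones in the set $S$ are on, with the timing and the light unchanged. We define
\begin{equation}
G(\bm x)=\sum_{S\subseteq\{1,2,3,4\}}(-1)^{4-|S|}F_S(\bm x).
\end{equation}
This is the lock-in signal obtained by chopping the tones independently between records and demodulating with the product of the four references. By Eq.~\eqref{eq:T}, the populations at any time are given by a product of stochastic matrices acting on the initial state. Therefore
\begin{equation}
G(\bm x)=\langle K_\lambda(\xi_1,\xi_2,\xi_3,\xi_4)\rangle ,
\label{eq:GK}
\end{equation}
where, by Eq.~\eqref{eq:even}, the single-center kernel $K_\lambda$ is even in \emph{each} argument separately. It need not factorize.

To see that $K_\lambda$ is integrable, replace $\mathsf T$ in every window of tone $j$ by the stochastic matrix $\mathsf T^0+\zeta_j(\mathsf T-\mathsf T^0)$, with $0\leq\zeta_j\leq1$. Then $K_\lambda$ is the integral over the unit cube of $\partial^4F/\partial\zeta_1\cdots\partial\zeta_4$ for that center. At each time this derivative is a sum of at most $M^4$ matrix products. Each product has one factor $\mathsf T-\mathsf T^0$ per tone, and all its other factors have norm one. Equation~\eqref{eq:decay} then gives
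\begin{equation}
|K_\lambda(\bm\xi)|\leq\mathrm{const}\prod_{j=1}^4(1+\xi_j^2\tau^2)^{-1}.
\label{eq:Kbound}
\end{equation}

We may thus take the Fourier transform $\hat G(\bm k)=\int Ge^{i\bm k\cdot\bm x}d^4x$ under the average. Using Eq.~\eqref{eq:xi},
\begin{equation}
\hat G(\bm k)=\big\langle\hat K_\lambda(\bm k)\,e^{i(k_1+k_2)\omega_++i(k_3+k_4)\omega_-}\big\rangle ,
\label{eq:FT}
\end{equation}
where $\hat K_\lambda$ is real and even in each $k_j$. Now choose
\begin{equation}
k=(u+v)/4,\qquad l=(u-v)/4 .
\end{equation}
At $\bm k=(k,k,l,l)$ the phase in Eq.~\eqref{eq:FT} is $u\epsilon+vb$, and at $\bm k=(k,-k,l,-l)$ it is zero. The kernel has the same value $w=\hat K_\lambda(k,k,l,l)$ at both points. Hence
\begin{align}
\hat G(k,k,l,l)&=\langle w\,e^{i(u\epsilon+vb)}\rangle ,\nonumber\\
\hat G(k,-k,l,-l)&=\langle w\rangle .
\label{eq:weighted}
\end{align}
Under (A3) the first average factorizes, and we arrive at our main result. \emph{Under (A1)--(A3), for any distribution $P$ and any MW and laser powers,}
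\begin{equation}
\boxed{\ \chi(u,v)=\frac{\hat G(k,k,l,l)}{\hat G(k,-k,l,-l)}\ }
\label{eq:main}
\end{equation}
\emph{wherever the denominator is nonzero.} The right-hand side contains only measured quantities, taken from one data set. It distinguishes the samples of Eq.~\eqref{eq:pair} and supplies the input to Eq.~\eqref{eq:mu}.

The result has a simple form in frequency space. Project $G$ onto the three coordinates $(x_1+x_2+x_3+x_4)/4$, $(x_1+x_2-x_3-x_4)/4$ and $(x_1-x_2+x_3-x_4)/4$, and call the resulting spectra $H_E$, $H_B$ and $H_0$. Setting $v=0$ or $u=0$ in Eq.~\eqref{eq:weighted} and using (A3) gives
\begin{equation}
H_E=P_E*H_0,\qquad H_B=P_B*H_0 ,
\end{equation}
where $P_E$ and $P_B$ are the distributions of $\epsilon$ and $b$. The Doppler-free spectrum $H_0$ is the exact instrument function of the other two.

Three tones also suffice. Let $G_{123}$ and $G_{34}$ be the analogous alternating sums over the indicated tones. The same argument gives
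\begin{equation}
\chi(u,v)=\frac{\hat G_{123}(k,k,2l)}{\hat G_{123}(k,-k,2l)}\,
\frac{\hat G_{34}(l,l)}{\hat G_{34}(l,-l)}
\end{equation}
wherever the denominators are nonzero, because the first ratio is $\chi/\langle e^{2il\omega_-}\rangle$ and the second is $\langle e^{2il\omega_-}\rangle$. In view of Sec.~\ref{sec:sat}, three is the minimum. We prefer four, since the denominator of Eq.~\eqref{eq:main} does not decay with the inhomogeneous width.

Let us verify that this denominator can be made nonzero wherever it is needed. Take one cycle of rectangular pulses in the dark, starting from $m_s=0$, without relaxation or noise, and followed by a readout. If $p_j=p(\xi_j)$ is the flip probability of pulse $j$, the final population is
\begin{equation}
n_0=(1-p_1-p_2+2p_1p_2)(1-p_3-p_4+2p_3p_4).
\end{equation}
With contrast $C$ and $F=F_0[1-C(1-n_0)]$, we get $K_\lambda=4CF_0\,p_1p_2p_3p_4$. Rabi's formula can be written as $p=(\Omega^2/2)\int_0^\tau R^{-1}\sin(Rt)\,dt$, with $R=\sqrt{\Omega^2+\xi^2}$. The Fourier transform in $\xi$ of $R^{-1}\sin(Rt)$ is $\pi J_0(\Omega\sqrt{t^2-k^2})$ for $|k|<t$ and zero for $|k|>t$ \cite{GR}. For $|k|<\tau$ it follows that
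\begin{equation}
\hat p(k)=\frac{\pi\Omega^2}{2}\int_{|k|}^\tau J_0\big(\Omega\sqrt{t^2-k^2}\big)\,dt .
\label{eq:phat}
\end{equation}
This is positive whenever $0<\Omega\tau<2.40$, which is below the first zero of $J_0$. For any spread of Rabi frequencies in that range, Eq.~\eqref{eq:main} therefore gives $\chi$ throughout $|u|+|v|<4\tau$. These regions exhaust the plane as $\tau$ grows, so $P$ is determined uniquely. By Eq.~\eqref{eq:Kbound} and dominated convergence, positivity on any closed subregion survives sufficiently weak light, noise and relaxation.

Validity at high power matters, since at weak drive $G$ is of eighth order in $\Omega$. In saturation it is not small. Suppose that the tones equalize the ground-state populations they connect. Then $n_0=1$, $1/2$ or $1/3$ when zero, one or both transitions are driven. The four-tone alternating sum of $n_0$ is $1-\frac12-\frac12+\frac13=\frac13$. For a resonant center, this is as large as the ordinary two-tone hole.

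Let us now drop (A3). It can fail, since hole widths that depend strongly on detuning have been observed \cite{ElElla}. Equation~\eqref{eq:weighted} remains exact, and the ratio in Eq.~\eqref{eq:main} differs from $\chi$ by at most $\langle|\bar w/\langle w\rangle-1|\rangle$, where $\bar w$ is the mean of $w$ at fixed $(\epsilon,b)$. The points $(t,0)$ and $(0,t)$ have the same $w$, so the electric and magnetic decays are always compared on the same weighted ensemble.

The second moments can be obtained without (A3) as well. Suppose that the shifts are bounded, as they are on a lattice, and that $\int G\neq0$. Let $[f]$ be the limit of $\int fG/\int G$ over a centered cube of side $L\to\infty$. In $[x_i]$ and $[x_ix_j]$, with $i\neq j$, write each $x_j$ as $\omega_\pm+\xi_j$. A term containing $\xi_j$ is odd in that variable. It cancels except on a strip of bounded width at the edge of the cube, which contributes $O(1/L)$ by Eq.~\eqref{eq:Kbound}. Only the static shifts survive. With $C_{ij}=[x_ix_j]-[x_i][x_j]$, we obtain
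\begin{align}
\mathrm{Var}\,\epsilon&=(C_{12}+C_{34}+2C_{13})/4,\nonumber\\
\mathrm{Var}\,b&=(C_{12}+C_{34}-2C_{13})/4,\nonumber\\
\mathrm{Cov}(\epsilon,b)&=(C_{12}-C_{34})/4,
\label{eq:moments}
\end{align}
where each center is weighted by the area $\hat K_\lambda(\bm0)$ of its kernel. For a weak pulse in the dark, with negligible population decay, Eq.~\eqref{eq:csol} gives $\int p\,d\xi=(\pi/2)\int\Omega^2dt$ to leading order, whatever $\Gamma_h$ and $\eta$ are. In that regime a correlation between shift and homogeneous width drops out of the weights too.

We next consider drift. Let the scan points be visited in random order. A drift of $D_\mathrm{gs}$ or $B$ that is common to all centers and slow on the scale of a record then acts, on average, as an additional independent shift. It multiplies the numerator of Eq.~\eqref{eq:main} by the time average of $e^{i(u\,\delta D_\mathrm{gs}+v\gamma\,\delta B)}$ and leaves the denominator unchanged. Thermal drift of $D_\mathrm{gs}$ therefore does not bias $P_B$, and field drift does not bias $P_E$. If the drift is slow on the scale of a whole scan, the factor is a pure phase, and $|\chi|$ is immune to both.

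Finally, a real scan is discrete, finite and noisy. In Eq.~\eqref{eq:c} and its conjugate, $\xi$ enters only as $\pm i\xi$, so $\mathsf T$ is entire in $\xi$ and grows no faster than $e^{\tau|\mathrm{Im}\,\xi|}$. By the Paley--Wiener theorem, $\hat G$ vanishes if any $|k_j|>M\tau$. Poisson summation then shows that a grid of spacing $h$ causes no error when $2\pi/h>M\tau+\max_j|k_j|$.

Keep the $N=(L/h)^4$ grid points in a cube of side $L$, and let $g(\bm x)$ be independent unbiased readings of $G$ with variance at most $s^2$. Let $Z_1$ and $Z_0$ be the sums $h^4\sum g\,e^{i\bm k\cdot\bm x}$ for the numerator and denominator of Eq.~\eqref{eq:main}. Each has variance at most $L^8s^2/N$. By Chebyshev's inequality, with probability at least $1-2q$ both lie within
\begin{equation}
\delta=h^4\sum_{\bm x\ \mathrm{outside}}|G(\bm x)|+\frac{L^4s}{\sqrt{qN}}
\end{equation}
of their exact values. Under (A3), since $|\chi|\leq1$, we then have $|Z_1-\chi Z_0|\leq2\delta$, that is,
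\begin{equation}
\left|Z_1/Z_0-\chi\right|\leq2\delta/|Z_0| .
\end{equation}
The truncation term in $\delta$ tends to zero as $L$ grows, by Eq.~\eqref{eq:Kbound}. If $k$ and $l$ are nonzero multiples of $2\pi/L$, no chopping is needed. Every $F_S$ that lacks a tone is constant in one coordinate and sums to zero, so the fluorescence with all four tones on may be used in place of $G$.

To estimate the cost, take the pulses of Eq.~\eqref{eq:phat} with $\Omega\tau=2$, $L=16\pi/\tau$ and $|k|=|l|=\tau/8$. For $\tau=1~\mu$s this is an 8~MHz scan. The inequality $J_0(z)\geq1-z^2/4$ gives $L/\hat p<14.5$. If $N_\mathrm{ph}$ photons are detected in total, the shot noise relative to the denominator is $(L/\hat p)^4/(4C\sqrt{N_\mathrm{ph}})$. For $C=0.01$, a statistical error of one percent needs about $10^{16}$ photons, or a few millijoules of detected light. Truncation error is additional. The method is thus suited to bright ensembles, and it costs far more photons than a single Ramsey decay.

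\section{Summary and outlook}

We considered how much can be learned about the origins of inhomogeneous broadening without knowing the response of the individual centers. Neither two-tone hole burning nor the SQ, DQ and strain-CPMG decays determine the joint distribution of electric and magnetic shifts. Four interleaved tones with random signs do determine it, through Eq.~\eqref{eq:main}, exactly and at any saturation. For point defects, this distribution sorts the broadening by the ratio of strain to magnetic field at each source [Eq.~\eqref{eq:mu}], and the sum rule for dephasing rates gives way to the sharp bounds of Eq.~\eqref{eq:bounds}.

The scheme remains to be tested. If the response of a center is correlated with its shifts, one obtains the weighted results of Eqs.~\eqref{eq:weighted} and \eqref{eq:moments}. Noise that is neither static over a record nor independent between windows lies outside our model, as do flip-flops between NVs and MW phase transients. The data provide a necessary check on these effects, since (A1) and (A2) require $\hat G(k,-k,l,-l)$ to be real and equal to $\hat G(k,-k,-l,l)$. Because the gaps between windows are arbitrary, varying them may also allow the broadening to be resolved by correlation time.

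\end{document}
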